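\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\sH}{\mathsf H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
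\newcommand{\fm}{\mathfrak m}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title[Blow-up for the inviscid chemotaxis-fluid system]{Finite-time blow-up for the zero-viscosity limit of the chemotaxis-Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When the viscosity and the oxygen diffusivity tend to zero, the chemotaxis-Navier-Stokes equations of Tuval et al.\ reduce to a chemotaxis-Euler system in which the bacteria still diffuse. Li, Shi and Wang justified this limit in the half-plane for a short time. Without chemotaxis the limit is the Euler-Boussinesq system with thermal diffusion, a standard example of global regularity. We prove that with chemotaxis it blows up in finite time. The initial data are smooth and compactly supported, the fluid starts at rest, and there is no external force. The vorticity and the gradients of the oxygen and of the bacterial density become unbounded at one interior point. Consequently the viscous solutions admit no Lipschitz bound uniform in the viscosity up to that time. The proof inserts infinitely many thin layers, each obtained by solving a nonlinear two-point boundary value problem in time.
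\end{abstract}
\maketitle

\noindent\textbf{2020 Mathematics Subject Classification.} Primary 35B44; Secondary 35Q92, 35Q35, 76B03.
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Aerobic bacteria swim towards oxygen, consume it, and move the surrounding water by their weight. Dombrowski et al.\ \cite{Dom} and Tuval et al.\ \cite{Tuv} observed that this coupling produces thin layers of cells, plumes and irregular flow. The chemotaxis-Navier-Stokes equations were proposed in \cite{Tuv} to describe it. Li, Shi and Wang \cite{LSW} recently justified a boundary layer expansion for these equations, on a short time interval, as the viscosity and the oxygen diffusivity vanish together. Such a description can last for all time only if the limit system is globally regular.

We first recall what is known about singularities of ideal fluids. For the two-dimensional Boussinesq equations with no dissipation, Chen and Hou \cite{CH} gave a computer-assisted proof of blow-up at a boundary from smooth data. C\'ordoba and Mart\'inez-Zoroa \cite{CM} introduced cascades of layers in which each layer amplifies the next. For the Boussinesq equations this method gave blow-up with a H\"older continuous force \cite{CLM}, and then, in the work of Alp\"oge and Buckmaster \cite{AB}, with a smooth force. OpenAI \cite{OAI} removed the force for the three-dimensional Euler equations (see the exposition \cite{Zh}). On the other hand, if the buoyant scalar diffuses, the planar inviscid Boussinesq equations are globally regular. This is due to Chae \cite{Chae}; see \cite{DP,ZL} for rough data and for bounded domains.

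\subsection{Chemotaxis equations}

\subsubsection{The case without fluid coupling}
With diffusing oxygen, solutions of the planar chemotaxis-consumption system are global and smooth \cite{TW}. For a non-diffusing attractant, Corrias, Perthame and Zaag \cite{CPZ} constructed global weak solutions. The substitution $w=ne^{-c}$ used below is standard for that model.

\subsubsection{The case with fluid coupling}
Winkler \cite{Win} proved global regularity for the fully dissipative system in convex planar domains. For an ideal fluid with diffusing bacteria and diffusing oxygen, global solutions were obtained by Na \cite{Na} and Hou \cite{Hou} under conditions on the oxygen, and by Cobb \cite{Cobb} for large data in the presence of a reproduction term. Jeong and Kang \cite{JK} found singularities when all three dissipative terms are removed. The limit system of \cite{LSW} lies between these cases, since the only quantity that acts on the fluid is the one that diffuses. This raises the following question:

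\smallskip
\noindent{\it Does the diffusion of the bacteria keep the zero-viscosity limit regular, or can a smooth suspension generate arbitrarily small scales in finite time?}

\subsection{Singularities in the chemotaxis system}
In $\R^2_+=\{x_2>0\}$ consider
\begin{equation}\label{CNS}
\left\{\begin{aligned}
&\p_tn^\varepsilon+u^\varepsilon\cdot\nabla n^\varepsilon-\Delta n^\varepsilon=-\dv(n^\varepsilon\nabla c^\varepsilon),\\
&\p_tc^\varepsilon+u^\varepsilon\cdot\nabla c^\varepsilon-\varepsilon^2\Delta c^\varepsilon=-c^\varepsilon n^\varepsilon,\\
&\p_tu^\varepsilon+u^\varepsilon\cdot\nabla u^\varepsilon-\varepsilon^2\Delta u^\varepsilon+\nabla p^\varepsilon=n^\varepsilon e_2,\qquad \dv u^\varepsilon=0,\\
&\p_{x_2}n^\varepsilon=\p_{x_2}c^\varepsilon=\p_{x_2}u_1^\varepsilon=u_2^\varepsilon=0\quad\text{on }x_2=0,
\end{aligned}\right.
\end{equation}
where $n^\varepsilon$ is the bacterial density and $c^\varepsilon$ the oxygen concentration. Its limit as $\varepsilon\to0$ is
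\begin{equation}\label{CE}
\left\{\begin{aligned}
&\p_tn+u\cdot\nabla n-\Delta n=-\dv(n\nabla c),\\
&\p_tc+u\cdot\nabla c=-cn,\\
&\p_tu+u\cdot\nabla u+\nabla p=ne_2,\qquad \dv u=0,\\
&\p_{x_2}n=n\p_{x_2}c,\quad u_2=0\quad\text{on }x_2=0.
\end{aligned}\right.
\end{equation}
Both systems have initial data $(n_{in},c_{in},u_{in})$. In \cite[Proposition 6.1]{LSW} the lifespan of \eqref{CE} is a number $T_e\in(0,\infty]$. We show that it can be finite.

The reason is that diffusion controls the flux $\nabla n-n\nabla c$ and not $\nabla n$. At small scales $\nabla n\approx n\nabla c$, so the buoyancy inherits the roughness of the oxygen. A thin layer with unstable stratification can then amplify a much thinner one. We arrange that each layer, once amplified, becomes almost horizontal and loses its vorticity at one instant. It can then amplify the next layer.

Section \ref{s2} introduces the Lagrangian equations and states the results. Section \ref{s3} states the key estimates and derives the results from them. The layers are constructed in Section \ref{s4}. This uses the linear estimates of Section \ref{s5} and two lemmas from the Appendix, whose proofs do not depend on Section \ref{s4}.

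We write $a^\perp=(-a_2,a_1)$, $a\wedge b=a^\perp\cdot b$, $(\nabla u)_{ij}=\p_{x_j}u_i$ and $\omega=\p_{x_1}u_2-\p_{x_2}u_1$. The constant $C$ may change from line to line, and $A\asymp B$ means $C^{-1}B\le A\le CB$. In expressions such as $P^C$ the exponent is absolute, and $C_k$ may depend on $k$.

\section{Lagrangian equations, functional spaces and main results}\label{s2}

\subsection{The Lagrangian equations}
Put
\[
w=ne^{-c},\qquad q=\nabla w,\qquad J=e^cq=\nabla n-n\nabla c .
\]
Let $X(t,\cdot)$ be area-preserving diffeomorphisms of $\overline{\R^2_+}$ which move with the fluid. We do not require $X(0)$ to be the identity. Every field is viewed as a function of $(t,x)$ or of $(t,y)$ through $x=X(t,y)$. The symbols $\p_t,\nabla,\dv,\Delta$ refer to $(t,x)$, while the prime, $\p_1,\p_2,\nabla_y$ refer to $(t,y)$. Thus $u=X'$. With $F=\nabla_yX$ and $\{a,b\}=\p_1a\,\p_2b-\p_2a\,\p_1b$, system \eqref{CE} becomes
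\begin{equation}\label{Lag}
\left\{\begin{aligned}
&\det F=1,\qquad \{X_1'',X_1\}+\{X_2''-n,X_2\}=0,\qquad c'+cn=0,\\
&\p_tw-\Delta w=f,\qquad f=(\nabla c-u)\cdot q+cnw,\qquad q_2|_{x_2=0}=0.
\end{aligned}\right.
\end{equation}
We solve it on $[0,T]$, $T\le1$, under the two-point conditions
\begin{equation}\label{two}
X'(0)=0,\qquad X(T)=X_T,\qquad (c,w)(0,y)=(c_0,w_0)(y).
\end{equation}
The Eulerian initial data are then a rearrangement of $(c_0,w_0)$ by the unknown map $X(0)$. The pressure Hessian $\sH=\nabla^2p$ satisfies
\begin{equation}\label{hess}
F''+\sH F=e_2\otimes\nabla_yn,\qquad \tr\sH=\p_{x_2}n-\tr\big((\nabla u)^2\big).
\end{equation}

\subsection{Differential operators and functional spaces}
With $y_2$ as the outer variable, define
\begin{gather*}
\cT^k=L^2(\R_+;H^k(\R)),\qquad \cC=C_0([0,\infty);H^1(\R)),\qquad \cA=\cT^2\cap\cC,\\
E=\{g\in L^2:\nabla_yg\in\cA\},\qquad V=\{g\in\cT^1:\nabla_yg\in\cT^1\}.
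\end{gather*}
The spaces $\cA$ and $E$ are algebras, and elements of $\cC$ are multipliers of $\cT^1$. We have $V\subset\cA\subset L^\infty$, and
\begin{equation}\label{interp}
\|g\|_\cC^2\le2\|g\|_{\cT^1}\|\p_2g\|_{\cT^1},\qquad
\|(g,\p_1g)\|_{\cT^1\cap\cC}\le C\|g\|_{L^2}^{1/6}\|g\|_E^{5/6}.
\end{equation}
Let $E_0$ consist of the vector fields in $E$ whose second component vanishes on $y_2=0$. The norm of $H^k_t$ is the $L^2(0,T)$ norm of the $k$-th derivative plus the suprema of the lower ones, so that constants do not depend on $T$. We set
\begin{align*}
U&=(X-y,c,f)\in\cX:=\{Y\in H^2_tE_0:Y'(0)=0\}\times H^1_tE\times L^2_t\cT^1,\\
d&=(X_T-y,c_0,w_0)\in\cD:=E_0\times E\times E .
\end{align*}
Let $y_*=(0,2)$, and let $\B$ be the closed unit disc centered at $y_*$. By a \emph{solution} we mean $U\in\cX$ satisfying \eqref{Lag}--\eqref{two}, with $c_0,w_0\ge0$ supported in the interior of $\B$.

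We use the conormal derivatives $Z=(\p_1,y_2\p_2)$, in the spirit of \cite{MR,LSW}. A solution has \emph{complexity at most} $P\ge2$ if
\[
\|Z^\beta(U,d)\|_{\cX\times\cD}\le P^{|\beta|+1}(\beta!)^2\qquad\text{for all }\beta\in\mathbb N^2 .
\]
On compact subsets of $\R^2_+$ this is an ordinary Gevrey-2 bound, up to replacing $P$ by $P^C$. We use that products, compositions and inverse functions of Gevrey-2 maps are Gevrey-2 (see \cite{Kom}). By rescaling, the constants depend polynomially on the given constants and on the bound for the inverse Jacobian.

Finally, let $\sH^+$ be the positive part of the largest eigenvalue of $\sH$, and put
\[
\fm(U)=\sup_y\int_0^T\sH^+(t,y)\,dt+\|u\|_{L^\infty}+\sup_t\|\nabla c\|_{L^6}+\|w(0)\|_{C^2_x}.
\]
A solution is \emph{admissible} if $\fm(U)\le\delta$. Here $\delta>0$ is any fixed number below an absolute constant determined in Section \ref{s5}.

\subsection{Main results}

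\begin{theorem}\label{main}
For every $\mu>0$ there are nonnegative $n_{in},c_{in}\in C_c^\infty(\R^2_+)$ with $\|(n_{in},c_{in})\|_{W^{1,6}}\le\mu$, and a time $T^*\in(0,\mu)$, with the following properties. System \eqref{CE} with $u_{in}=0$ has a unique solution which belongs to $C^\infty([0,T^*);H^k(\R^2_+))$ for every $k$. There are a particle path $x(t)$, converging to a point $x^*\in\R^2_+$, and times $t_j\uparrow T^*$ such that
\begin{equation}\label{blow}
\min\{|\nabla n|,|\nabla c|,|\omega|\}(t_j,x(t_j))\longrightarrow\infty .
\end{equation}
Uniformly on $[0,T^*)$, the solution is bounded in $W^{1,p}$ for each $2\le p<\infty$, the flux $\nabla n-n\nabla c$ is bounded, and $\nabla(n,c,u)$ is bounded outside every neighborhood of $x^*$.
\end{theorem}

\begin{corollary}\label{cor}
Let $(n^\varepsilon,c^\varepsilon,u^\varepsilon)\in C([0,T^*);H^2)$ solve \eqref{CNS} with the data of Theorem \ref{main}. Then
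\[
\lim_{\varepsilon\to0}\|\nabla c^\varepsilon\|_{L^\infty((0,T^*)\times\R^2_+)}=\infty .
\]
\end{corollary}

The leading term of the expansion in \cite{LSW} is the solution of \eqref{CE}. Hence the restriction to a finite time interval there cannot be removed, even for data that vanish near the boundary.

\begin{remark}[The role of chemotaxis]
Give the system a bacterial diffusivity $D$, a sensitivity $\chi$, a consumption rate $k$ and a buoyancy $gne_2$, all with positive coefficients. In units $L=Dk/g$ of length, $L^2/D$ of time, $D/\chi$ of oxygen and $D/(kL^2)$ of density, it becomes \eqref{CE}. So blow-up occurs for arbitrarily weak chemotaxis and arbitrarily strong diffusion, while for $\chi=0$ the pair $(n,u)$ solves the system of \cite{Chae}. The proof also covers the force $-ne_2$: one changes the signs of $\Theta$ and $\kappa$ in \eqref{prof} below.
\end{remark}

\begin{remark}[Origins of the method]
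The cascade goes back to \cite{CM}. Its Boussinesq version, where the vorticity of a layer is brought back down after the amplification, is in \cite{CLM,AB}. From \cite{OAI} we take the use of exact solutions with summable changes of the initial data, the Gevrey bookkeeping, and the decisive idea of keeping an upper bound on $\nabla^2p$ by means of one-sided profiles, so that a boundary value problem in time is coercive. The variational meaning of that bound is due to Brenier \cite{Bre}. Deducing regularity from relabeling comes from Ebin and Marsden \cite{EM}, and the use of tangential regularity from Chemin \cite{Che}.
\end{remark}

\begin{remark}[Difficulties in the construction]
There are three main points.
\begin{itemize}
\item The force on a particle depends on the flow through a parabolic equation whose coefficient $e^c$ has no uniform Lipschitz bound. Lemma \ref{L2} shows that this dependence is still small in $L^2$.
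\item We use no high-order expansion. We prescribe the final configuration and solve the nonlinear problem \eqref{Lag}--\eqref{two}, in a space where the norm of a layer is bounded independently of its thickness. The smoothness of the initial data is proved afterwards.
\item No force is available to steer a layer. We choose the amplitude of each layer, by the intermediate value theorem, so that the next one has zero vorticity just before it becomes horizontal.
\end{itemize}
We make no claim that the blow-up is stable under perturbations of the data.
\end{remark}

\section{Key estimates and proof of main results}\label{s3}

\subsection{Key estimates}
Let $U$ be admissible and $v\in\R^2\setminus\{0\}$. At the label $y_*$ put $\xi=Fv$ and $\kappa=\nabla c\cdot\xi$. The \emph{profile} of $(U,v)$ is the solution of
\begin{equation}\label{prof}
\left\{\begin{aligned}
&\Omega'=n\xi_2\Theta,\qquad \Theta'=-n(1+c)\Theta-\kappa a',\qquad a'=\Omega/|\xi|^2,\\
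&\Omega(0)=0,\qquad \Theta(0)=-a(0)\kappa(0),\qquad a(T)=1.
\end{aligned}\right.
\end{equation}
It describes a thin layer tangent to $\xi$. We also write
\begin{gather*}
\pi=n\Theta\xi_1-2a'\,\xi\wedge\xi',\qquad \cG=(F,F',\nabla u,\nabla c),\\
W=\big(a\xi\otimes v^\perp,\ (a\xi)'\otimes v^\perp,\ a'\xi\otimes\xi^\perp,\ \Theta\xi^\perp\big).
\end{gather*}

\begin{lemma}\label{lprof}
The profile exists and is unique, and $a>0$. For $0\le t\le t_1\le T$,
\begin{equation}\label{mono}
|a\xi|(t)+|\Theta+a\kappa|(t)\le C|a\xi|(t_1).
\end{equation}
If the complexity and $|v|^{\pm1}$ are at most $P$, then also $(a+|a'|+|\Theta|)(t)\le P^Ca(t_1)$.
\end{lemma}

The next definition contains a small absolute constant $\nu_0$, fixed in Section \ref{s43}.

\begin{definition}
Let $0<h\le T$. The pair $(U,v)$ is \emph{$h$-prepared} if $U$ is admissible with complexity at most $h^{-\nu_0}$, $\xi(T)=e_1$, and the following hold.
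\begin{itemize}
\item[(P1)] In the variable $\tau\in[0,1]$ given by $t=T-h+h\tau$, we have $\|\xi_2+\iota sb\|_{C^1_\tau}\le h^{1/4}s$. Here $\iota=\pm1$, $h^3\le s\le h^{1/2}$, and $b(\tau)$ is $1-\tau$ or $1-\tau^2$.
\item[(P2)] $\Omega(T-h)=0$ and $|\Theta(T)|\ge h^{\nu_0}$.
\item[(P3)] $\operatorname{sgn}(\Theta(T))\,\pi\ge-h^{20}$ on $[0,T]$.
\end{itemize}
\end{definition}

\begin{proposition}\label{start}
There is a solution on $[0,1]$ with $\fm\le\delta/4$ and $|X-y|\le\delta$, with $w_0$ equal to a positive constant near $y_*$, whose restriction to $[0,h]$ is $h$-prepared (for a suitable $v$) for every small $h$.
\end{proposition}

From now on $(c_0,w_0)$ are the data of this solution. Constants and thresholds in Sections \ref{s3} and \ref{s4} may depend on them and on $\delta$.

\begin{proposition}\label{layer}
There is $\nu>0$ such that the following holds for large $Q$ and $\lambda=\exp((\log Q)^2)$. Let $\bar U$ be a solution with $\fm(\bar U)\le\delta/2$ and complexity at most $Q$. Let $|v|^{\pm1}\le Q$ and $|\alpha_1|\le Q$, and suppose that the profile of $(\bar U,v)$ satisfies $\alpha_1\pi\le1/Q$ on $[0,T]$. Then there are solutions $U=U^\alpha$ on $[0,T]$, with the same $(c_0,w_0)$ and depending continuously on $\alpha$ between $0$ and $\alpha_1$, such that:
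\begin{itemize}
\item[(a)] $U$ has complexity at most $\lambda^C$, and $\fm(U)\le\fm(\bar U)+C/Q$.
\item[(b)] For all $t$, $\|(X-\bar X,X'-\bar X',c-\bar c)\|_{L^2_y\cap L^\infty_y}+\|\cG-\bar\cG\|_{L^2_y}\le\lambda^{-\nu}$.
\item[(c)] $(\cG-\bar\cG)(t,y)=\alpha\varrho(y)W(t)+O(1/Q)$, where $0\le\varrho\le1$ and $\varrho=0$ for $|y-y_*|\ge1/Q$. At $y_*$ we have $\varrho=1$, and the error is $O(\lambda^{-\nu})$.
\item[(d)] Suppose $|a\xi|(t^\flat)\le\exp(-(\log Q)^3)\,|a\xi|(T)$ for some $t^\flat$. Then for each $k$, if $Q$ exceeds a threshold depending on $k$,
\[
\sup_{t\le t^\flat}\|(X-\bar X,c-\bar c)(t)\|_{C^k(\B)}\le1/Q .
\]
\end{itemize}
\end{proposition}

\begin{proposition}\label{renew}
Let $(\bar U,v)$ be $h$-prepared, with $\fm(\bar U)\le\delta/2$ and $T\le h_0$, where $h_0$ is small enough. Put $h^+=\exp(-|\log h|^3)$. Then Proposition \ref{layer}, with $Q=h^{-10}$, provides a solution $U$ for which there are a vector $v^+$ and times
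\[
T-h<t^\flat<T^+-h^+<T^+<T
\]
such that $(U|_{[0,T^+]},v^+)$ is $h^+$-prepared. Denoting its profile by a superscript $+$, we have
\begin{equation}\label{gain}
|a^+\xi^+|(t^\flat)\le\exp(-h^{-1/5})\,|a^+\xi^+|(T^+),\qquad \min\{|\nabla c|,|\omega|\}(t^\flat,y_*)\ge h^{-1}.
\end{equation}
\end{proposition}

\subsection{Proof of Theorem \ref{main}}
Take $h_0$ small, $h_{j+1}=h_j^+$ and $Q_j=h_j^{-10}$. Let $U_0$ be the solution of Proposition \ref{start} on $[0,T_0]$, $T_0=h_0$. Proposition \ref{renew} produces from $U_j$ a solution $U_{j+1}$ on $[0,T_{j+1}]$ and a time $t_j=t^\flat$. The induction continues because $\fm(U_j)\le\delta/4+C\sum_iQ_i^{-1}\le\delta/2$. Since
\[
T_j-h_j<t_j<T_{j+1}-h_{j+1}<T_{j+1}<T_j,
\]
we have $t_j\uparrow T^*$ and $T_j\downarrow T^*$ for some $T^*\in(0,h_0)$.

As $h_j^{-1/5}\ge(\log Q_{j+1})^3$, the step from $U_{j+1}$ to $U_{j+2}$ satisfies the hypothesis of Proposition \ref{layer}(d) with $t^\flat=t_j$. By Lemma \ref{lprof}, the term $\alpha W$ of that step is $O(1/Q_{j+1})$ on $[0,t_j]$. Therefore
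\begin{equation}\label{cauchy}
\sup_{t\le t_j}\|\cG_{j+2}-\cG_{j+1}\|_{L^\infty_y}\le C/Q_{j+1}.
\end{equation}
Let $T'<T^*$. On $[0,T']$, the functions $X_j,X_j',c_j,\cG_j$ converge uniformly, and by (d) the pair $(X_j,c_j)$ converges in $L^\infty_tC^k(\B)$ for every $k$. By Lemma \ref{wsmall}, $w_j$ is bounded in $W^{2,1}_2\cap W^{2,1}_6$. Along a subsequence we obtain a solution of \eqref{CE} on $[0,T^*)$ with
\[
u_{in}=0,\qquad (n_{in},c_{in})=(w_0e^{c_0},c_0)\circ X(0)^{-1}\in C_c^\infty(\R^2_+).
\]
It is smooth by Lemma \ref{reg}. Its data have $W^{1,6}$ norm at most $C\delta$, and we take $\delta$ and $h_0$ small in terms of $\mu$. Uniqueness follows from the estimate in the next subsection with $\varepsilon=0$.

By (b), $X_j$ converges uniformly on $[0,T^*]$. So $x(t)=X(t,y_*)$ has a limit $x^*$, which is close to $y_*$. By \eqref{gain} and \eqref{cauchy}, $|\nabla c|$ and $|\omega|$ are at least $h_j^{-1}-1$ at $(t_j,x(t_j))$. By Lemma \ref{wsmall}, $J$ is bounded and $n(t,x(t))\ge n(0,x(0))/2>0$. Since $\nabla n=J+n\nabla c$, we get \eqref{blow}.

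Finally, (b) and (c) give $\|\cG_{j+1}-\cG_j\|_{L^p}\le Q_j^C\lambda_j^{-2\nu/p}$ on $[0,T^*]$, which is summable for each $2\le p<\infty$. Outside any fixed neighborhood of $y_*$, (c) gives $|\cG_{j+1}-\cG_j|\le C/Q_j$ for large $j$. This proves the remaining assertions.\qed

\subsection{Proof of Corollary \ref{cor}}
Suppose that $|\nabla c^\varepsilon|\le M$ along a sequence $\varepsilon\to0$. Then $n^\varepsilon\ge0$ and $0\le c^\varepsilon\le\|c_{in}\|_\infty$. Testing with $(n^\varepsilon)^3$ bounds $n^\varepsilon$ in $L^\infty_tL^4$. Let $(\tilde n,\tilde c,\tilde u)=(n^\varepsilon-n,c^\varepsilon-c,u^\varepsilon-u)$, and let $\phi=(1-\Delta)^{-1}\tilde n$ with the Neumann condition. Both bacterial fluxes are tangent to the boundary, so
\[
\frac12\frac d{dt}\|\phi\|_{H^1}^2+\|\tilde n\|_2^2=\|\phi\|_{H^1}^2+\int(\tilde nu+n^\varepsilon\tilde u+\tilde n\nabla c^\varepsilon)\cdot\nabla\phi-\int\tilde c\,\dv(n\nabla\phi).
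\]
Here $\|\nabla\phi\|_4+\|\nabla^2\phi\|_2\le C\|\tilde n\|_2$. In the $L^2$ estimates of $\tilde c$ and $\tilde u$, the diffusion terms contribute at most $\varepsilon^2\|\nabla(c,u)\|_2^2$ and no boundary terms. Thus $\mathcal E=\|\phi\|_{H^1}^2+\|\tilde c\|_2^2+\|\tilde u\|_2^2$ satisfies $\frac d{dt}\mathcal E\le C_{M,T'}(\mathcal E+\varepsilon^2)$ on $[0,T']$, for each $T'<T^*$. Hence $c^\varepsilon\to c$ in $L^2$, and $|\nabla c|\le M$ on $[0,T^*)$. This contradicts \eqref{blow}.\qed

\section{Construction of the layers}\label{s4}

\subsection{The starting solution}
\begin{proof}[Proof of Proposition \ref{start}]
Choose nonnegative Gevrey-2 functions $\chi_1,\chi_2$ supported in the interior of $\B$ such that
\[
\chi_1=1\text{ near }y_*,\qquad \p_1\chi_2(y_*)\ne0,\qquad \p_1^3\Delta_D^{-1}\chi_1(y_*)\ne0,
\]
where $\Delta_D$ is the Dirichlet Laplacian. The last condition can be arranged by adding a bump to $\chi_1$ away from $y_*$, since the kernel of this functional is harmonic away from $y_*$ and not identically zero.

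Apply Proposition \ref{IFT} at the zero solution on $[0,1]$, with $X_T=y$ and $(w_0,c_0)=\epsilon(\chi_1,\chi_2)$. We get a solution of finite complexity with $Z^\beta U=O(\epsilon)$ for each $\beta$. For a fixed small $\epsilon$ we have $\fm\le\delta/4$ and $|X-y|\le\delta$. The solution is smooth by Lemma \ref{reg}. At $t=0$ and the label $y_*$,
\[
\sigma:=\p_t\p_{x_1}u_2=\p_{x_1}^3\Delta_D^{-1}n=\epsilon\,\p_1^3\Delta_D^{-1}\chi_1(y_*)+O(\epsilon^2)\ne0,\qquad \kappa_0:=\p_{x_1}c\ne0 .
\]
Let $T=h$ and $v=F(h,y_*)^{-1}e_1$. From $\xi'=(\nabla u)\xi$ and $u(0)=0$ we get $\xi=e_1+O(h^2)$ and $\xi_2'=\sigma t+O(h^2)$. This is (P1) with $b=1-\tau^2$ and $s=|\sigma|h^2/2$. By \eqref{prof}, $a'=O(h^3)$, $\Theta=-\kappa_0+O(h)$ and $\pi=-n\kappa_0+O(h)$. Since $\Omega(0)=0$, (P2) and (P3) follow for small $h$.
\end{proof}

\subsection{Insertion of one layer}
\begin{proof}[Proof of Proposition \ref{layer}]
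A quantity is called \emph{small} if it is $O(\lambda^{-\nu})$ for some $\nu>0$, which may depend on the number of derivatives involved. The product of a small quantity and a fixed power of $Q$ is small.

\textbf{Step I. The final configuration.}
Replacing $(v,\alpha)$ by $(v/|v|,\alpha|v|^2)$ preserves $\alpha W$ and $\alpha\pi$. So we may assume $|v|=1$ and $|\alpha|\le Q^3$. Relabel the particles by a Gevrey map that rotates each circle about $y_*$, is a rigid rotation on $\B$, and is the identity for $|y-y_*|\ge3/2$. This preserves area and the Eulerian fields, and the complexity stays below $Q^C$. So we may assume $v=e_1$, and undo the relabeling at the end.

The profile $(a,\Theta,\Omega)$ of $\bar U$ can then be defined at every label, with $\bar\xi=\p_1\bar X$. By Lemma \ref{trans}, near $y_*$ the quantities $W$, $\pi$, $\bar\xi/|\bar\xi|$ and the operators $\bar\cL_y^{\pm1}$ of that lemma are Lipschitz in $y$ with constant $Q^C$. Fix $\ell=Q^{-C_0}\le1/Q$, with $C_0$ so large that these quantities vary by less than $Q^{-5}$ on $\{|y-y_*|\le3\ell\}$.

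Take Gevrey-2 functions $\chi$ and $\beta$ as follows. The function $\chi$ is supported in the unit disc, $0\le\chi\le1$, and $\chi=1$ near $0$. The second derivative of $\beta$ has compact support, takes values in $[0,1]$ and equals $1$ at $0$, and $\beta$ vanishes to second order at $0$. Put
\[
\psi(y)=\lambda^{-2}\beta(\lambda(y_2-2))\,\chi((y-y_*)/\ell).
\]
For $g=\psi$ and $g=\p_2\psi$ we have $|\p_1^j\p_2^kg|\le C_{j,k}\ell^{-j}\lambda^{k-1}$. Define $\Phi_\alpha$ by
\[
\Phi_\alpha(y)=\big(y_1+\alpha\p_2\psi(y_1,z),\,z\big),\qquad y_2=z+\alpha\p_1\psi(y_1,z).
\]
Since $\alpha\p_1\p_2\psi$ is small, this is a diffeomorphism. It is the identity for $|y-y_*|\ge\ell$. It preserves area, because both area forms equal $(1+\alpha\p_1\p_2\psi)\,dy_1\wedge dz$. In the variables $(y_1,z,\alpha)$, the derivatives $\p_1$ and $\p_\alpha$ at fixed $y_2$ involve $\p_z$ only with a coefficient of size $Q^C\lambda^{-1}$. Hence for $i\le1$ and all $j$,
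\begin{equation}\label{Phi}
\begin{gathered}
\lambda|\p_1^j\p_\alpha^i(\Phi_\alpha-y)|+|\p_1^j\p_\alpha^i\nabla_y\Phi_\alpha|\le Q^{C_j},\\
\nabla_y\Phi_\alpha=I+\alpha\varrho\,e_1\otimes e_2+O(Q^C/\lambda).
\end{gathered}
\end{equation}
Here $\varrho$ is the product of $\chi$ and the second derivative of $\beta$, at the rescaled point $(y_1,z)$. It has the properties stated in (c), and its support has area at most $Q^C/\lambda$.

We prescribe $X_T=\bar X(T)\circ\Phi_\alpha$. The data $d^\alpha$ satisfy the Gevrey bound with constant $\lambda^C$, and
\begin{equation}\label{data}
\|\p_1^j(d^\alpha,\p_\alpha d^\alpha)\|_\cD\le Q^{C_j},\qquad \|\p_\alpha X_T\|_{L^2}\le Q^C/\lambda .
\end{equation}
We argue by continuity in $\alpha$, starting from $\bar U$, under the assumptions
\begin{equation}\label{boot}
\fm(U^\alpha)\le\delta,\qquad \|\p_1^j(U^\alpha,d^\alpha)\|_{\cX\times\cD}\le Q^{C_1}\quad(j\le4).
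\end{equation}
As long as these hold, Proposition \ref{IFT} continues the family by a step of fixed length, and both sides of \eqref{boot} are continuous in $\alpha$. By \eqref{equiv}, Cauchy's estimates and \eqref{data}, the complexity is at most $\lambda^C$ and
\begin{equation}\label{tang}
\|\p_1^j(U,\p_\alpha U)\|_\cX\le Q^{C_j}\qquad\text{for all }j .
\end{equation}
It suffices to improve \eqref{boot} strictly, and to prove (a)--(d), under these assumptions.

\textbf{Step II. Tangential derivatives.}
The derivative $\p_\alpha U$ solves the linearized problem whose only nonzero datum is $\p_\alpha X_T$. By Lemma \ref{L2} and \eqref{data}, the $\alpha$-derivatives of $X$, $c$ and $(n,w,q)$ are small in $H^2_tL^2$, $H^1_tL^2$ and $L^2_tL^2$ respectively. By \eqref{tang} and Lemma \ref{heat}, their tangential derivatives of order $j$ are bounded by $Q^{C_j}$ in $V$, with the same time norms. Interpolate, use \eqref{interp}, and integrate in $\alpha$. We find that
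\begin{equation}\label{small}
\text{$\p_1^j(X-\bar X)$, $\p_1^j(c-\bar c)$ and $\p_1^j(n-\bar n,w-\bar w,q-\bar q)$ are small in $L^2\cap\cC$}
\end{equation}
for every $j$, again with those time norms. The operator $\cL_y$ depends only on $\p_1X,\p_1n,J,n,c$. So $\cL_y-\bar\cL_y$ is small, together with its tangential derivatives.

\textbf{Step III. The normal derivative.}
Subtracting the identities \eqref{Lid} for $U$ and $\bar U$ gives
\[
\bar\cL_y\big(\p_2(X-\bar X),\p_2(c-\bar c)\big)=\big(0,0,0;0,0,\bar\xi(T)\cdot\p_2(X_T-\bar X(T))\big)+\text{small}.
\]
By Lemma \ref{trans} for $\bar U$, \eqref{data} and \eqref{small}, the first two components of $\p_1^jU$, $j\le4$, are bounded by $Q^{C_2}$ with $C_2$ independent of $C_1$. The same follows for $f$ from its formula in \eqref{Lag}. Taking $C_1$ larger than these exponents improves the second part of \eqref{boot}.

By \eqref{Phi}, the last entry above is small in $L^2$, and (b) follows. Pointwise it equals $\alpha\varrho|\bar\xi(T)|^2$ up to a small error. With the profile taken at the label $y$, we obtain up to small errors
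\[
F=\bar F(I+\alpha\varrho a\,e_1\otimes e_2)\quad\text{in }H^2_t,\qquad \nabla_yc=\nabla_y\bar c+\alpha\varrho(\Theta+a\kappa)e_2 .
\]
Since $\nabla u=F'F^{-1}$, $\nabla c=F^{-T}\nabla_yc$ and $\bar F^{-T}e_2=\bar\xi^\perp$, this gives
\[
\nabla u=\nabla\bar u+\alpha\varrho a'\bar\xi\otimes\bar\xi^\perp+\text{small},\qquad \nabla c=\nabla\bar c+\alpha\varrho\Theta\bar\xi^\perp+\text{small}.
\]
By the choice of $\ell$, (c) follows.

By \eqref{hess} and \eqref{small}, $(\sH-\bar\sH)\bar\xi$ is small in $L^2_t$. The trace of $\sH-\bar\sH$ is $\alpha\varrho\pi$ up to a small error, by \eqref{hess}, the last display and $\nabla n=J+n\nabla c$. As this matrix is symmetric,
\[
\sH=\bar\sH+\alpha\varrho\pi\,\frac{\bar\xi^\perp\otimes\bar\xi^\perp}{|\bar\xi|^2}+\text{small}\qquad\text{in }L^2_t,\text{ uniformly in }y .
\]
On the support of $\varrho$ we have $\alpha\pi\le2/Q$. So the first term of $\fm$ grows by at most $C/Q$. The second and third grow by small amounts, by (b) and (c).

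\textbf{Step IV. Interior regularity.}
Let $y_0\in\B$. We claim that for each $k$ and large $Q$,
\begin{equation}\label{slow}
|\nabla_y^k(X,c)(t,y)|\le Q^{C_k}\qquad\text{for }|y-y_0|\le\ell/4
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(i)] $|y_0-y_*|\ge2\ell$ and $t\le T$;
\item[(ii)] $|y_0-y_*|<2\ell$, the hypothesis of (d) holds, and $t\le t^\flat$.
\end{itemize}
We use induction on the H\"older exponent, on discs about $y_0$ with radii decreasing between $\ell/2$ and $\ell/4$. In this step, \emph{bounded} means bounded by a power of $Q$ that depends on the exponent.

Suppose $(X,c)$ is bounded in $C^r_y(H^2_t\times H^1_t)$ on $[0,t_1]$. This holds for $r=1$ and $t_1=T$. Let $0<\sigma<r$ be a non-integer. By \eqref{tang} and the inequality
\[
\|\p_1g\|_\infty\le C_N\|g\|_\infty^{1-1/N}\|\p_1^Ng\|_\infty^{1/N},
\]
applied after a cutoff to each Littlewood-Paley piece, $\p_1(X,c)$ is bounded in $C^\sigma_y(H^2_t\times H^1_t)$.

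In Eulerian variables, $\nabla c-u$ and $ce^c$ are bounded in $L^\infty_tC^{r-1}$ on the moving disc, and $w(0)$ is bounded in $C^r$. Also $w$ and $\nabla w$ are bounded, by Lemma \ref{wsmall}. Multiply the equation for $w$ by cutoffs translated along particle paths, and use repeatedly
\[
\|e^{t\Delta}g\|_{C^{r_2}}\le Ct^{-(r_2-r_1)/2}\|g\|_{C^{r_1}},\qquad r_1\le r_2,\quad 0<t\le1.
\]
This bounds $w$ in $L^\infty_tC^\sigma\cap L^2_tC^{\sigma+1}$ on a smaller disc. Here $t^{-(\sigma+1-r)/2}\in L^2$ is used for the initial datum, and $t^{-(\sigma+2-r)/2}\in L^1$ for the source. Thus $y\mapsto\cL_y^{-1}$, on $[0,t_1]$, is bounded in $C^\sigma$. By \eqref{Lid},
\begin{equation}\label{split}
(\p_2X,\p_2c)=\cL_y^{-1}(1,0,0;0,\p_2c_0,0)+(\p_1X\cdot\p_2X)(t_1,y)\,\Gamma_y,
\end{equation}
where $\Gamma_y=\cL_y^{-1}(0,0,0;0,0,1)$. The first term and $\Gamma_y$ are bounded in $C^\sigma$.

In case (i) we keep $t_1=T$. On our disc $X(T)=\bar X(T)$, so the second term is bounded too. The exponent has risen from $r$ to $\sigma+1$.

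In case (ii), the factor in front of $\Gamma_y$ is only known to be $O(\lambda^{C_\sigma})$ in $C^\sigma$. By the hypothesis of (d), there are times $t^\flat=\theta_0<\dots<\theta_M\le T$, with $M\ge(\log Q)^3/2$, such that $|a\xi|(\theta_i)=4|a\xi|(\theta_{i-1})$ at $y_*$. Compare $\cL_y^{-1}$ with $\bar\cL_{y_*}^{-1}$ on $[0,\theta_i]$, using Step II and the choice of $\ell$ (with $C_0$ large enough to absorb the normalization of $\xi$). We see that the length of the first component of $\Gamma_y$ at least doubles from $\theta_{i-1}$ to $\theta_i$, for all $y$ in our disc.

Take $t_1=\theta_i$. By Lemma \ref{trans} on $[0,\theta_{i-N}]$, the norm of $\Gamma_y$ on that interval is at most $Q^C2^{-N}$. Let $\sigma_1<\sigma$ and $N=\lceil C_{\sigma,\sigma_1}\log\lambda\rceil$. By interpolation, the second term of \eqref{split} is bounded in $C^{\sigma_1}$ on $[0,\theta_{i-N}]$. So the exponent rises to $\sigma_1+1$ at the cost of $N$ of the times $\theta_i$. Since $M/\log\lambda\to\infty$, any fixed number of steps is possible for large $Q$. This proves \eqref{slow}.

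\textbf{Step V. Conclusion.}
Interpolating \eqref{slow} with (b) shows that $(X-\bar X,c-\bar c)$ is small in $C^k$ in both cases. This gives (d). The function $w_0$ is constant near $y_*$, so case (i) alone shows that the $C^2$ norm of $w(0)=w_0\circ X(0)^{-1}$ changes by a small amount. With Step III we get $\fm(U)\le\fm(\bar U)+C/Q<\delta$. This improves \eqref{boot} and proves (a).
\end{proof}

\subsection{Preparation of the next layer}\label{s43}
\begin{proof}[Proof of Proposition \ref{renew}]
Everything is evaluated at $y_*$, and $o(1)$ tends to zero with $h_0$, uniformly. Put $L=h^{-1/10}$. By Lemma \ref{lprof}, we can fix $\nu_0$ so that $|v|^{\pm1}$, $\bar\cG$, $\xi'$, $a$, $a'$, $\Theta$, $\Theta'$ and $1/\Theta(T)$ are bounded by $L$. By Lemma \ref{wsmall}, every admissible solution has $n=n_*(1+o(1))$, where $n_*=(w_0e^{c_0})(y_*)>0$. On $[T-h,T]$ we have $\xi=e_1+o(1)$ and $\Theta=\Theta(T)(1+o(1))$.

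Let $B_{\tau\tau}=b$ and $B(0)=B_\tau(0)=0$. Then $\varphi=Bb$ equals
\[
\tau^2(3-\tau)(1-\tau)/6\qquad\text{or}\qquad \tau^2(6-\tau^2)(1-\tau^2)/12 .
\]
It is strictly log-concave on $(0,1)$, so its only critical point there is its maximum point $\tau_m$. Let $K\in[K_-,K_+]$, where the constants $K_+>K_->1/\varphi(\tau_m)$ are chosen in Step III. Set
\[
G=\frac K{s^2h^2},\qquad \alpha=-\frac G{n_*\Theta(T)} .
\]
Then $|\alpha|\le Q$, and $\alpha\pi\le1/Q$ by (P3). So Proposition \ref{layer} gives solutions $U$ depending continuously on $K$. Note that $\lambda^{-1}$ is smaller than every power of $h$, and $h^+$ is smaller than every power of $\lambda^{-1}$.

\textbf{Step I. The new direction.}
Integrating \eqref{prof} from $T-h$ and using (P1) and (P2), we get
\begin{equation}\label{shear}
\alpha a'=\frac{\iota K}{sh}B_\tau\,(1+o(1)),\qquad \alpha\big(a-a(T-h)\big)=\frac{\iota K}sB\,(1+o(1)).
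\end{equation}
Define $v^\sharp$ by $\bar Fv^\sharp=\iota\xi+\xi^\perp/|\xi|^2$ at time $T-h$, so that $v\wedge v^\sharp=1$. Put $v^+=v^\sharp-\alpha a(T-h)v$. By Proposition \ref{layer}(c),
\[
\xi^+:=Fv^+=\bar Fv^\sharp+\alpha\big(a-a(T-h)\big)\xi+O(\lambda^{-\nu/2})\quad\text{in }C^1_\tau,
\]
and $\bar Fv^\sharp=(\iota,1)+o(1)$ in $C^1_\tau$. Therefore
\begin{equation}\label{newxi}
\begin{gathered}
\xi_1^+=\iota(1+KB/s)(1+o(1)),\qquad \xi_2^+=1-K\varphi+o(1)\ \text{ in }C^1_\tau,\\
|\xi^+|\asymp1+\tau^2/s,\qquad \kappa^+=\alpha\Theta+O(L/s)=-\frac G{n_*}(1+o(1)).
\end{gathered}
\end{equation}
In particular, $\xi^+_2$ has exactly two zeros $\tau_1<\tau_m<\tau_2$. They depend continuously on $K$ and stay away from $0$, $\tau_m$ and $1$, and $|\p_\tau\xi_2^+|\asymp1$ at both.

Let $(a^+,\Theta^+,\Omega^+)$ be the profile of $(U,v^+)$. Shortening the time interval only multiplies it by a positive constant. Since $|\kappa^+|/|\xi^+|\to\infty$, \eqref{mono} gives
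\begin{equation}\label{Thpos}
\Theta^+=a^+|\kappa^+|(1+o(1))>0\qquad\text{on }[T-h,T].
\end{equation}
Put $\tilde\Theta=\Theta^+\exp\int_{T-h}^tn(1+c)$, $\tilde\Omega=\Omega^+/(hn_*)$ and $R=\tilde\Omega/\tilde\Theta$. Then
\begin{equation}\label{ric}
\tilde\Omega_\tau=\zeta\tilde\Theta,\qquad \tilde\Theta_\tau=\rho\tilde\Omega,\qquad R_\tau=\zeta-\rho R^2,
\end{equation}
where
\[
\zeta=(1+o(1))\xi_2^+,\qquad \rho=(1+o(1))\frac K{s^2|\xi^+|^2}\asymp\frac1{(s+\tau^2)^2}.
\]
On compact subsets of $(0,1]$ we have $\rho=(1+o(1))/(KB^2)$. For a large constant $A$, the function $A(s+\tau^2+s^2/\tau)$ is a supersolution of the equation for $R$. Hence
\begin{equation}\label{Rup}
R\le C(s+\tau^2)\qquad\text{for }\tau\ge s .
\end{equation}

\textbf{Step II. Amplification.}
Let $t^\flat$ correspond to $\tau=\sqrt s$. On $[0,2\sqrt s]$ we have $\zeta\asymp1$ and $\rho\asymp s^{-2}$. We claim that $R(\sqrt s)>0$. Otherwise $R\le0$ on $[0,\sqrt s]$, since $R$ can cross zero only upwards there. By \eqref{ric}, the positive function $s\tilde\Theta-\tilde\Omega$ then decays at a rate at least $1/(Cs)$. So
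\[
s\tilde\Theta(\sqrt s)\le e^{-1/(C\sqrt s)}\,(s\tilde\Theta-\tilde\Omega)(0).
\]
By Lemma \ref{lprof} and \eqref{Thpos}, the last factor is at most $\lambda^C\tilde\Theta(\sqrt s)$. This is impossible, because $s\le h^{1/2}$.

Thus $R>0$ on $[\sqrt s,\tau_1]$. On $[\sqrt s,2\sqrt s]$, the function $s\tilde\Theta+\tilde\Omega$ grows at a rate at least $1/(Cs)$. With \eqref{Rup} this gives
\begin{equation}\label{grow}
\tilde\Theta(2\sqrt s)\ge C^{-1}e^{1/(C\sqrt s)}\,\tilde\Theta(\sqrt s).
\end{equation}

\textbf{Step III. Choice of the amplitude.}
First let $K\varphi(\tau_m)=1+\epsilon$ with $0<\epsilon\le1$. There is a constant $\tau_0>0$ such that $\zeta\ge1/2$ on $[0,2\tau_0]$. On $[\tau_0,1]$ we have $\rho\le C$. Since $R(\tau_0)>0$, it follows that $R(2\tau_0)\ge1/C$. Afterwards $R_\tau\ge-2\epsilon-CR^2$. For a sufficiently small constant $\epsilon$ we conclude that $R>0$ on $[\sqrt s,1]$. This defines $K_-$.

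Next, $\tau B_\tau>B$ by strict convexity. So we can fix $\tau_*\in(0,\tau_m)$ and $A>1$ such that $A/(\tau_m-\tau_*)<B_\tau(\tau_m)/B(\tau_m)$. The function
\[
\hat R=KB\Big(\frac{AB}{\tau-\tau_*}-B_\tau\Big)\qquad\text{satisfies}\qquad
\hat R_\tau+K\varphi+\frac{\hat R^2}{KB^2}=\frac{K(A^2-A)B^2}{(\tau-\tau_*)^2}.
\]
If $K$ is a sufficiently large constant $K_+$, and then $h_0$ is small, $\hat R$ is a supersolution of \eqref{ric} on $(\tau_*,\tau_m]$. It tends to $+\infty$ at $\tau_*$. Hence $R(\tau_m)\le\hat R(\tau_m)<0$.

For every $K$, the function $R$ is strictly decreasing on $[\tau_1,\tau_2]$. So the continuous function $K\mapsto R(\tau_2-h^+/h)$ is positive at $K_-$ and negative at $K_+$. Fix a zero $K$, and let $T^+$ correspond to $\tau_2$. Then
\begin{equation}\label{tuned}
\Omega^+(T^+-h^+)=0,\qquad R\ge0\ \text{ on }[t^\flat,T^+-h^+],\qquad |R|\le Ch^+/h\ \text{ on }[T^+-h^+,T^+].
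\end{equation}

\textbf{Step IV. Verification.}
By \eqref{tuned}, $\tilde\Theta(\tau_2)\ge\tilde\Theta(2\sqrt s)/2$. Together with \eqref{newxi}, \eqref{Thpos} and \eqref{grow}, this gives the first inequality in \eqref{gain}. By Proposition \ref{layer}(c) and \eqref{shear}, at $t^\flat$ we have $|\nabla c|\asymp G$ and $|\omega|=|\alpha\Omega|+O(L)\asymp s^{-1/2}h^{-1}$. This gives the second.

Next, $\xi^+\wedge(\xi^+)'=\xi^+\wedge(\nabla u)\xi^+=O(L|\xi^+|^2+\tau/(sh))$. On $[t^\flat,T^+]$ we have $|R|\le Cs|\xi^+|$, by \eqref{Rup} and \eqref{tuned}. Therefore
\[
\frac{|(a^+)'\,\xi^+\wedge(\xi^+)'|}{n\Theta^+|\xi_1^+|}\le\frac{Ch|R|}{|\xi^+|}\Big(L+\frac\tau{sh|\xi^+|^2}\Big)\le C(hsL+\sqrt s)=o(1).
\]
So $\pi^+$ has the sign $\iota$ on this interval.

Now divide $v^+$ by $\xi_1^+(T^+)$, which has sign $\iota$ and size $\asymp1/s$, and normalize $a^+(T^+)=1$. Then $\xi^+(T^+)=e_1$, the number $\Theta^+(T^+)$ has sign $\iota$ and modulus at least $1$, and the sign of $\pi^+$ is unchanged. With \eqref{tuned} this gives (P2), and (P3) on $[t^\flat,T^+]$. On $[0,t^\flat]$, Lemma \ref{lprof} and \eqref{gain} give $|\pi^+|\le\lambda^C\exp(-h^{-1/5})\le(h^+)^{20}$.

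The complexity is at most $\lambda^C\le(h^+)^{-\nu_0}$. Finally, $\sigma=|(\xi_2^+)'(T^+)|\asymp s/h$, and $(\xi^+)'$ has $C^{1/2}_t$ norm at most $\lambda^C$. So (P1) holds with $b=1-\tau$ and $s^+=\sigma h^+$.
\end{proof}

\section{Linear estimates}\label{s5}

In this section $U$ is an admissible solution, and $P\ge2$ satisfies
\begin{equation}\label{P}
\|\p_1^j(U,d)\|_{\cX\times\cD}\le P\qquad\text{for }j\le4 .
\end{equation}
All constants $C$ are absolute. We write $\xi=\p_1X$. By Lemma \ref{heat}, for $j\le4$ the norms of $\p_1^jn$ in $L^2_tE$ and of $\p_1^j(w,q)$ in $L^2_tV\cap C_t\cT^1$ are at most $P^C$. Hence $\|\p_1^j\sH\|_{L^2_t\cA}\le P^C$.

\subsection{Some important lemmas}

\begin{lemma}\label{wsmall}
We have $0\le c\le C\delta$, $w\ge0$, and $\|w\|_{W^{2,1}_p}\le C\delta$ for $2\le p\le6$. In particular,
\[
\|(n,J)\|_{L^\infty_t(L^2\cap L^\infty)}+\|\dv J\|_{L^4_{t,x}}\le C\delta,\qquad |n(t,y)-n(0,y)|\le Ct^{1/2}.
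\]
\end{lemma}

\begin{proof}
The function $c=c_0\exp(-\int_0^tn)$ is nonnegative and its support has bounded area. So $c\le C\|\nabla c\|_{L^6}$. Let $\|\cdot\|$ be the norm of $W^{2,1}_2\cap W^{2,1}_6\cap L^\infty_t(H^1\cap W^{1,\infty})$. Maximal $L^p$ regularity for the Neumann heat equation \cite{LSU} bounds $\|w\|$ by $C\delta+C\|f\|_{L^2\cap L^6}$. Also
\[
\|(\nabla c-u)\cdot\nabla w+ce^cw^2\|_{L^2\cap L^6}\le C\delta\|w\|+C\|w\|^2 .
\]
A contraction gives a solution of norm $C\delta$. It equals $w$, since bounded energy solutions are unique. The maximum principle gives $w\ge0$. The rest follows from $\dv J=e^c(\Delta w+\nabla c\cdot q)$ and the Sobolev embedding.
\end{proof}

For a label $y$ and $0<t_1\le T$, define an operator on functions $(\eta,\gamma)$ of $t\in[0,t_1]$ by
\[
\cL_y(\eta,\gamma)=\big(\xi\wedge\eta,\ \ \xi\cdot(\eta''+\sH\eta)-\theta\xi_2m,\ \ \gamma'+n\gamma+cm;\ \ (\xi\cdot\eta')(0),\ \gamma(0),\ (\xi\cdot\eta)(t_1)\big),
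\]
where $m=J\cdot\eta+n\gamma$. The parameter $\theta\in[0,1]$ equals $1$ unless stated otherwise. Since $\sH$ is symmetric, it enters only through $\sH\xi=\p_1n\,e_2-\xi''$. From \eqref{Lag}, \eqref{hess} and $\p_in=J\cdot\p_iX+n\p_ic$ we get
\begin{equation}\label{Lid}
\cL_y(\p_2X,\p_2c)=\big(1,0,0;0,\p_2c_0,(\xi\cdot\p_2X)(t_1)\big).
\end{equation}

\begin{lemma}\label{trans}
The operator $\cL_y:(H^2_t)^2\times H^1_t\to H^2_t\times L^2_t\times L^2_t\times\R^3$ is invertible, with $\|\cL_y^{-1}\|\le P^C$. If only the last entry of $\cL_y(\eta,\gamma)$ is nonzero, then $\sup(|\eta|+|\gamma|)\le C|\eta(t_1)|$. The bound $P^C$ also holds for functions of $t$ with values in $\cC$ or in $\cT^k$, $k\le2$.
\end{lemma}

\begin{proof}
After subtracting a multiple of $\xi^\perp$, we may assume $\eta=re$ with $e=\xi/|\xi|$. The equations are then
\[
r''+(e\cdot\sH e-|e'|^2)r=\theta m\,\xi_2/|\xi|+g,\qquad \gamma'+n\gamma+cm=k .
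\]
Let $S=|r'(0)|+|\gamma(0)|+\|g\|_{L^1}+\|k\|_{L^1}$. Lemma \ref{wsmall} gives $|\gamma|+|m|\le C\delta\sup|r|+CS$. In the sense of distributions,
\[
|r|''\ge-\sH^+|r|-|m|-|g| .
\]
Integrating from $0$ gives $|r|'\ge-C\delta\sup|r|-CS$. Integrating this up to $t_1$ gives $\sup|r|\le2|r(t_1)|+CS$, for small $\delta$. The equations then bound $r''$, $r'$ and $\gamma'$. The initial value problem leaves one free parameter, $r(0)$, so uniqueness implies existence.

For the last assertion, differentiate in $y_1$ and estimate $\eta,\eta',\gamma$ uniformly in time. Then read off $\eta''$ and $\gamma'$ from the equations.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lprof}]
The preceding proof applies to $\xi=Fv$ for any $v$. Take $\eta=a\xi$ and $\Theta=\gamma-a\kappa$, and write $\p_v=v\cdot\nabla_y$. Then
\[
\xi\cdot(\eta''+\sH\eta)=(|\xi|^2a')'+a\xi_2\p_vn,\qquad m-a\p_vn=n\Theta,\qquad \kappa'=-n\kappa-c\p_vn .
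\]
So \eqref{prof} is equivalent to $\cL_{y_*}(a\xi,\gamma)=(0,0,0;0,0,|\xi(T)|^2)$ on $[0,T]$. The estimates follow from Lemma \ref{trans} on $[0,t_1]$. If $a(t_1)=0$, the profile vanishes on $[0,t_1]$, hence everywhere. Thus $a>0$.
\end{proof}

Next, the linearization of the first two equations in \eqref{Lag}, with $n$ frozen and the first equation differentiated twice in time, is
\[
\cM\eta=(\cM_1\eta,\cM_2\eta)=\Big(\big(\dv_y(F^{-1}\eta)\big)'',\ \curl_y\big(F^T(\eta''+\sH\eta)\big)\Big).
\]
The first component is read as a functional on $\dot H^1(\R^2_+)$, which encodes the boundary condition. The second is read as a functional on $\dot H^1_0(\R^2_+)$. Let $\|\cdot\|_*$ be the $L^2_t$ norm in these dual spaces. Let $N_1,N_2$ be the intersections of the dual spaces with $\cA$.

\begin{lemma}\label{mech}
Let $\eta\in H^2_tL^2$ with $\eta'(0)=0$, let $m\in L^2_tL^2$, and put $S=\|\cM\eta-(0,\{m,X_2\})\|_*+\|\eta(T)\|_2$. Then
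\begin{equation}\label{mechL2}
\|\eta\|_{L^\infty_tL^2}\le C\|m\|_{L^2_tL^2}+P^CS,\qquad \|\eta\|_{H^2_tL^2}\le P^C(\|m\|_{L^2_tL^2}+S).
\end{equation}
Moreover, $\eta\mapsto(\cM\eta,\eta(T))$ is an isomorphism from $\{\eta\in H^2_tE_0:\eta'(0)=0\}$ onto $L^2_t(N_1\times N_2)\times E_0$. Its inverse is bounded by $P^C$.
\end{lemma}

\begin{proof}
Write $\cM_1\eta=\dv_yg$ with $g\in L^2_tL^2$. Solve $k''=g$, $k'(0)=0$, $k(T)=(F^{-1}\eta)(T)$. As $F'(0)=0$, we have $\eta-Fk=\tilde\eta=F\nabla_y^\perp\phi$, with $\phi(t)\in\dot H^1_0$, $\phi'(0)=0$ and $\phi(T)=0$. Test the second equation with $\phi$, using $\{m,X_2\}=\curl_y(mF^Te_2)$. Since $\sup_t|\tilde\eta(t,y)|^2\le\int|\tilde\eta'(t,y)|^2dt$, admissibility gives
\[
\iint\big(|\tilde\eta'|^2-\sH\tilde\eta\cdot\tilde\eta\big)\,dy\,dt\ge(1-\delta)\iint|\tilde\eta'|^2\,dy\,dt .
\]
This proves the first estimate and bounds $\tilde\eta'$ in $L^2_tL^2$. Testing with $\phi''$ at each time proves the second. By the Lax-Milgram theorem, the same form produces a weak solution for arbitrary data. It has $\phi''\in L^2_t\dot H^1_0$ by the equation, and $\phi'(0)=0$ is the natural boundary condition.

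For $j\le3$ we have $\|[\p_1^j,\cM]\eta\|_*\le P^C\|\eta\|_{H^2_t\cT^{j-1}}$. Also $\|\p_1^jg\|_*\le\|g\|_{L^2_t\cT^{j-1}}$ for $j\ge1$. Difference quotients therefore bound $\eta$ in $H^2_t\cT^3$. The normal derivative satisfies
\begin{equation}\label{normal}
\begin{aligned}
\xi\wedge\p_2\eta&=\dv_y(F^{-1}\eta)-\p_1\eta\wedge\p_2X,\\
\xi\cdot(\p_2\eta''+\sH\p_2\eta)&=\p_2X\cdot(\p_1\eta''+\sH\p_1\eta)-\cM_2\eta,
\end{aligned}
\end{equation}
where $\dv_y(F^{-1}\eta)\in H^2_t\cA$ is determined by the data. A priori $\p_2\eta$ has only $H^{-1}_{loc}$ regularity in $y$. But $\xi$ and $\sH\xi$ are Lipschitz in $y$, and so is the solution operator of \eqref{normal}. Hence $\p_2\eta$ is the solution given by Lemma \ref{trans} with $\theta=0$. This bounds $\p_2\eta$ in $H^2_t\cT^2$. Then \eqref{interp} bounds $\p_1\eta$ in $H^2_t\cC$, and Lemma \ref{trans} bounds $\p_2\eta$ there.
\end{proof}

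\subsection{The coupled linearized problem}
Lemma \ref{heat} defines $(w,q,n)$ as holomorphic functions of $(U,d)$ near the given solution, without assuming that $X$ preserves area. With $\nabla_X=(\operatorname{cof}F)\nabla_y$, put
\begin{align*}
\cF(U,d)=\Big(&(\det F)'',\quad \{X_1'',X_1\}+\{X_2''-n,X_2\},\quad c'+cn,\\
&f-(\nabla_Xc-X')\cdot q-cnw,\quad X(T)-X_T,\quad c(0)-c_0\Big).
\end{align*}
Poisson brackets are divergences, and $X_2=0$ on the boundary. So $\cF$ takes values in
\[
\cY=L^2_t(N_1\times N_2\times E\times\cT^1)\times E_0\times E .
\]
It is holomorphic and bounded by $P^C$ on a complex ball of radius $P^{-C}$. Its real zeros in that ball with area-preserving $X_T$ solve \eqref{Lag}--\eqref{two}. Indeed, $\det F=1$ follows from $(\det F)'(0)=0$, and $X(t)$ is $C^1$ close to a diffeomorphism.

We denote variations by a dot, and write $\dot U=(\eta,\gamma,\dot f)$ and $m=\dot n$. For $\theta\in[0,1]$, let $\cF^\theta$ be the derivative $\p_U\cF$ with its second component replaced by $\cM_2\eta-\theta\{m,X_2\}$. Thus $\cF^1=\p_U\cF$. Write $\cF^\theta\dot U=(g_1,\dots,g_6)$.

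\begin{lemma}\label{L2}
Suppose that $\eta$ is tangent to a curve of area-preserving maps, so that $g_1=0$. Let $S_0=\|g_2\|_*+\|(g_3,g_4)\|_{L^2_tL^2}+\|(g_5,g_6)\|_2$. Then
\[
\|\eta\|_{H^2_tL^2}+\|\gamma\|_{H^1_tL^2}+\|(m,\dot w)\|_{L^2_tL^2}\le P^CS_0,\qquad
\|\dot q\|_{L^2_tL^2}^2\le P^CS_0\|\dot U\|_\cX .
\]
\end{lemma}

\begin{proof}
Let $z=\dot w-\eta\cdot q$ be the Eulerian variation of $w$. Then
\[
m=e^cz+J\cdot\eta+n\gamma,\qquad \dot q=\nabla z+\eta\cdot\nabla q .
\]
For area-preserving $X$ and arbitrary $(c,f)$ we have $n'-\dv J=e^c(\cF_4+w\cF_3)$, with $J_2=0$ on the boundary. Write this in weak form, with test functions fixed in the labels, and take the variation. The resulting flux is
\[
\dot J-J\cdot\nabla\eta=e^c\nabla z+\Psi+\nabla^\perp(\eta\wedge J),\qquad \Psi=(\gamma-\eta\cdot\nabla c)J+\eta\dv J,
\]
where we used $\dv\eta=0$. The last term does not contribute, because $\eta\wedge J=0$ on the boundary. So, with zero normal flux,
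\begin{equation}\label{meq}
m'-\dv(e^c\nabla z+\Psi)=e^c(g_4+wg_3),\qquad m(0)=n(0)g_6 .
\end{equation}

Let $\phi$ solve $-\phi'-e^{-c}\dv(e^c\nabla\phi)=z$, with $\phi(T)=0$ and the Neumann condition. This is the backward heat equation with drift $u+\nabla c$, which has size $\delta$ in $L^\infty_t(L^\infty+L^6)$. The $H^1$ energy estimate and Ladyzhenskaya's inequality give
\[
\|\phi'\|_{L^2_tL^2}+\|\nabla\phi\|_{L^4_{t,x}}+\|\phi\|_{L^\infty_tL^2}\le C\|z\|_{L^2_tL^2}.
\]
Testing \eqref{meq} with $\phi$ yields
\[
\iint e^cz^2=\iint\Big((J\cdot\eta+n\gamma)\phi'-\Psi\cdot\nabla\phi+e^c(g_4+wg_3)\phi\Big)+\int m(0)\phi(0).
\]
By Lemma \ref{wsmall} and $\|\nabla c\|_{L^4}\le C\delta$, we have $\|\Psi\|_{L^{4/3}_{t,x}}\le C\delta\|(\eta,\gamma)\|_{L^\infty_tL^2}$. Hence
\[
\|(z,m)\|_{L^2_tL^2}\le C\delta\|(\eta,\gamma)\|_{L^\infty_tL^2}+CS_0 .
\]
The equation $\gamma'+n\gamma+cm=g_3$ and \eqref{mechL2} give $\|(\eta,\gamma)\|_{L^\infty_tL^2}\le C\|m\|_{L^2_tL^2}+P^CS_0$. For small $\delta$ the first assertion follows, together with the same bound for $z$.

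Since $\dot q_2=0$ on the boundary,
\[
\|\dot q\|_{L^2_tL^2}^2=\iint\big(-z\dv\dot q+\dot q\cdot(\eta\cdot\nabla q)\big)\le P^CS_0\|\dot q\|_{L^2_tV}.
\]
Lemma \ref{heat} now gives the second assertion.
\end{proof}

Let $\Lambda_r(y)=(y_1+r_1,e^{r_2}y_2)$ be the flow of the conormal fields $Z$.

\begin{proposition}\label{IFT}
The derivative $\p_U\cF:\cX\to\cY$ is invertible, with inverse bounded by $P^C$. There is a holomorphic map $\cS$, bounded by $P^C$ on a ball of radius $P^{-C}$ about $(d,0)$ in the complexification of $\cD\times\R$, with the following property. For real data $\tilde d$ in that ball with area-preserving final configuration, $\tilde U=\cS(\tilde d,0)$ is the only solution of \eqref{Lag}--\eqref{two} near $U$, and
\begin{equation}\label{equiv}
\tilde U\circ\Lambda_r=\cS(\tilde d\circ\Lambda_r,r_2)\qquad\text{for small }r\in\R^2 .
\end{equation}
\end{proposition}

\begin{proof}
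Let $S=\|\cF^\theta\dot U\|_\cY$. We first show that $\|\dot U\|_\cX\le P^CS$, uniformly in $\theta$.

\textbf{Step I. Reduction.}
By Lemma \ref{mech}, we may subtract from $\eta$ a field with the same $g_1$ and $g_5$. This multiplies $S$ by at most $P^C$. So assume $g_1=g_5=0$. By the same lemma, $X\mapsto((\det F)'',X(T))$ is a submersion. Its level set through $X$ consists of area-preserving maps, and $\eta$ is tangent to it. So Lemma \ref{L2} applies.

Put $N=\|\dot U\|_\cX+S$. Call a quantity \emph{negligible} if it is at most $P^CS^\vartheta N^{1-\vartheta}$ for an absolute $\vartheta>0$. It suffices to show that $\|\dot U\|_\cX$ is negligible. Below, the time norm is $H^2_t$ for $\eta$, $H^1_t$ for $\gamma$, and $L^2_t$ for the other variations.

\textbf{Step II. Lower-order norms.}
By Lemma \ref{L2} and \eqref{interp}, the functions $\eta,\gamma,m$, their first tangential derivatives, and $\dot w,\dot q,\dot J$ are negligible in $\cT^1\cap\cC$. We have
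\begin{equation}\label{dm}
\p_im=J\cdot\p_i\eta+n\p_i\gamma+k_i,\qquad k_i=\dot J\cdot\p_iX+m\p_ic .
\end{equation}
By \eqref{normal} and the equation for $\gamma$,
\begin{equation}\label{Llin}
\begin{aligned}
\cL_y(\p_2\eta,\p_2\gamma)=\big(&-\p_1\eta\wedge\p_2X,\ \ \p_2X\cdot(\p_1\eta''+\sH\p_1\eta-\theta\p_1m\,e_2)+\theta\xi_2k_2-g_2,\\
&\ \p_2g_3-\gamma\p_2n-m\p_2c-ck_2;\ \ 0,\ \p_2g_6,\ 0\big).
\end{aligned}
\end{equation}
So $\p_2\eta$ and $\p_2\gamma$ are negligible in $\cT^1\cap\cC$, by Lemma \ref{trans}. The fourth equation then shows that $\dot f$ is negligible in $\cT^1$. By Lemma \ref{heat},
\[
\|\dot q\|_{L^2_tV}\le P^C\big(\|(\nabla_y\eta,\eta')\|_{C_t\cC}+\|\dot f\|_{L^2_t\cT^1}\big).
\]
Hence $\dot J$, $k_1$ and $k_2$ are negligible in $\cT^2$.

\textbf{Step III. Top-order norms.}
Apply $\p_1^2$ to \eqref{dm} with $i=1$, and apply $\p_1^3$ to the equations for $\gamma$ and $\eta$. All commutators are negligible by Step II. Lemma \ref{wsmall} and \eqref{mechL2} give, up to negligible terms,
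\[
\|\p_1^3m\|_{L^2_tL^2}\le C\delta\|\p_1^3(\eta,\gamma)\|_{L^\infty_tL^2},\qquad \|\p_1^3(\eta,\gamma)\|_{L^\infty_tL^2}\le C\|\p_1^3m\|_{L^2_tL^2}.
\]
So $m$, and then $\eta$ and $\gamma$, are negligible in $\cT^3$. By \eqref{Llin}, $\p_2\eta$ and $\p_2\gamma$ are negligible in $\cT^2$. This proves the a priori estimate.

\textbf{Step IV. Existence.}
For $\theta=0$ the system is triangular. Lemma \ref{mech} determines $\eta$. Given $\dot f$, the third equation is a linear ordinary differential equation for $\gamma$ in $E$. The fourth then has the form $\dot f-\mathcal V\dot f=g$, where $\|\mathcal V\dot f(t)\|_{\cT^1}\le k(t)\|\dot f\|_{L^2(0,t;\cT^1)}$ with $k\in L^2$, by Lemma \ref{heat}. This Volterra equation is solved by iteration. By the method of continuity, $\cF^1$ is invertible.

Replace $\p_2$ by $e^{-r_2}\p_2$ everywhere in the definition of $\cF$, including Lemma \ref{heat}. The resulting map is holomorphic in $r_2$ as well, with the same bounds. It vanishes at $(\tilde U,\tilde d)\circ\Lambda_r$ whenever $\cF(\tilde U,\tilde d)=0$. The implicit function theorem, with Cauchy's estimate for the second derivative, gives $\cS$ on a ball of radius $P^{-C}$. The group $\Lambda_r$ acts strongly continuously on $\cX$ and $\cD$. So \eqref{equiv} follows from local uniqueness.
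\end{proof}

\section{Appendix}

\subsection{The heat equation in Lagrangian variables}

\begin{lemma}\label{heat}
Let $U$ be admissible and satisfy \eqref{P}. There is a holomorphic map
\[
(F-I,X',f,w_0)\in C_t\cC\times C_t\cC\times L^2_t\cT^1\times E\ \longmapsto\ (w,q)\in L^2_tV\cap C_t\cT^1,
\]
with $q_2=0$ on the boundary, and there is a holomorphic map $(U,d)\mapsto n\in L^2_tE$. Both are bounded by $P^C$ on complex balls of radius $P^{-C}$ about the given solution, and both commute with translations in $y_1$. For real area-preserving $X$, the function $w$ solves the Neumann problem $\p_tw-\Delta w=f$, $w(0,y)=w_0(y)$, and $q=\nabla w$, $n=e^cw$.
\end{lemma}

\begin{proof}
Put
\[
\mathcal B(g,\phi)=\langle g',\phi\rangle+\int\big(\nabla_Xg\cdot\nabla_X\phi-(X'\cdot\nabla_Xg)\phi\big)\,dy .
\]
Define $w$ and $q$ by
\[
\mathcal B(w,\phi)=\int f\phi,\quad w(0)=w_0;\qquad \mathcal B(q_i,\phi)=-\int f\,(\nabla_X\phi)_i,\quad q(0)=\nabla_{X(0)}w_0 .
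\]
The energy space is $H^1$ for $w$ and $q_1$, and $H^1_0$ for $q_2$.

At the given solution $|X'|\le1$. So the energy estimate, with sources $g_0+\dv_yg_1$ and $g_0,g_1\in L^2_tL^2$, holds with an absolute Gronwall factor. Passing from $\nabla_X$ to $\nabla_y$ costs $P^C$. One tangential derivative is estimated by treating the commutators as sources. Since $\cC$ multiplies $\cT^1$, a Neumann series gives the holomorphic extension. For real area-preserving $X$, these are the Neumann heat equation and its gradient, pulled back by $X$. Hence $q=\nabla w$.

Let $\cR=\cR(w,g)\in H^1$ be defined by
\[
\int(\cR\phi+\nabla_y\cR\cdot\nabla_y\phi)=\int(w\phi+g\cdot\nabla_y\phi)\qquad\text{for all }\phi\in H^1 .
\]
Then $\cR(w,\nabla_yw)=w$, and $\|(\cR,\nabla_y\cR)\|_{\cT^k}\le C\|(w,g)\|_{\cT^k}$. Moreover
\[
\p_2(\p_2\cR-g_2)=\cR-w-\p_1(\p_1\cR-g_1).
\]
So \eqref{interp} shows that $\cR$ is bounded from $\cT^2\times\cA$ to $E$. We set $n=e^c\cR(w,F^Tq)$. The factor $e^c$ costs only $P^C$, because $|c|\le1$ at the given solution.
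\end{proof}

\subsection{Regularity up to the boundary}

\begin{lemma}\label{reg}
Let $(n,c,u)$ solve \eqref{CE} on $[0,T]$, with $u_{in}=0$ and $n_{in},c_{in}\in C_c^\infty(\R^2_+)$. Suppose that $u\in L^\infty_t(H^1\cap W^{1,\infty})$, $w\in W^{2,1}_2\cap W^{2,1}_6$, and $c\in L^\infty_tH^k$ for all $k$. Then $(n,c,u)\in C^\infty([0,T];H^k)$ for all $k$.
\end{lemma}

\begin{proof}
Let $\mathcal H^r=L^2_tH^r\cap H^{r/2}_tL^2$ in Eulerian variables, and suppose that $w\in\mathcal H^r$ for some $r\ge2$. Then $n\in L^2_tH^r$. Since $u$ is Lipschitz, the usual estimate for the forced Euler equations gives $u\in L^\infty_tH^r$. We have
\[
\p_tu=\mathbb P(ne_2-u\cdot\nabla u),\qquad \p_tc=-u\cdot\nabla c-ce^cw,
\]
where $\mathbb P$ is the Leray projection, and $\mathcal H^\sigma\cap L^\infty$ is an algebra. So $(u,c)\in\mathcal H^\sigma$ with $\sigma\ge1$ implies $(u,c)\in\mathcal H^{\min(\sigma+1,r)}$. Hence $(u,c)\in\mathcal H^r$ and $f\in\mathcal H^{r-1}$.

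Every term of $f$ contains $w$ or $\nabla w$. The initial time derivatives of $w$, computed from the equation, are therefore supported in $\operatorname{supp}n_{in}$. Thus all compatibility conditions hold. Parabolic regularity \cite[Chapter 4]{LM} gives $w\in\mathcal H^{r'}$ for every $r'<r+1$. Starting from $r=2$, the lemma follows by induction.
\end{proof}

\end{document}
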